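\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The $L_{-2}$ Minkowski problem]{An elementary approach to the $L_{-2}$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivaki's theorem that every smooth, positive, $\pi$-periodic function is a uniform limit of affine support functions of origin-symmetric planar convex bodies, and that the bodies can be made to converge smoothly when the function has period $\pi/k$, $k\geq2$. For general data the bodies are given by an explicit integral, and the error is $O(1/n)$. For data of period $\pi/k$ they are the iterates of a contraction. Only calculus and Banach's contraction principle are needed.
\end{abstract}

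\maketitle

\section{Introduction}
The classical Minkowski problem is to recover a convex body from its Gauss curvature, given as a function of the outer normal. In the plane it is the linear equation $s''+s=g$ for the support function $s$, and one integral solves it. Lutwak \cite{Lutwak} embedded it in the family of $L_p$ Minkowski problems, whose planar form is $s^{1-p}(s''+s)=g$. The exponent $p=-2$ is critical, since the equation is then invariant under the noncompact group $\mathbf{SL}(2)$. Obstructions of Kazdan--Warner type were found by Ai, Chou and Wei \cite{ACW}, and in all dimensions by Chou and Wang \cite{CW}. Ivaki \cite{Ivaki} showed that for even data in the plane every obstruction can be removed by a uniformly small change of the data. Our purpose is to give an elementary proof of his theorem.

Let $\mathcal{K}_{sym}$ be the class of origin-symmetric convex bodies in $\mathbb{R}^2$ whose boundary is smooth and has positive curvature $\kappa$. We regard functions of $z=(\cos\theta,\sin\theta)\in\mathbb{S}^1$ as functions of $\theta\in\mathbb{R}$, so that \emph{even} means $\pi$-periodic. A smooth even function $s$ with $s''+s>0$ is the support function of a body in $\mathcal{K}_{sym}$: the boundary is the curve $sz+s'z'$, its velocity is $(s''+s)z'$, and $1/\kappa=s''+s$. The \emph{affine support function} of this body is
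\[
\sigma[s]:=\frac{s}{\kappa^{1/3}}=s(s''+s)^{1/3},
\]
and the $L_{-2}$ Minkowski problem is the equation $\sigma[s]=\Phi$. Note that $\sigma[cs]=c^{4/3}\sigma[s]$ for $c>0$. Throughout, $\|\cdot\|$ is the supremum norm.

\begin{theorem}[Main theorem of \cite{Ivaki}]\label{thm: main}
Let $\Phi$ be a smooth, positive, even function on $\mathbb{S}^1$. Then there are bodies $K_n\in\mathcal{K}_{sym}$, $n\in\mathbb{N}$, whose support functions $s_n$ satisfy
\[
\lim_{n\to\infty}\|\sigma[s_n]-\Phi\|=0.
\]
If $\Phi$ has period $\pi/k$ for an integer $k\geq2$, then the $K_n$ can be chosen so that, in addition, they are uniformly bounded and converge in $C^\infty$ to a body in $\mathcal{K}_{sym}$ whose support function solves $\sigma[s]=\Phi$.
\end{theorem}

In the second assertion the family has to be chosen, here as in \cite{Ivaki}, where the initial curve of a flow is taken $\pi/k$-periodic. Indeed, for $\Phi\equiv1$ all centered ellipses of area $\pi$ are solutions.

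The only earlier proof of the first assertion that we know is the one in \cite{Ivaki}, which follows a weighted centro-affine curvature flow to its extinction time. Solvability for $\pi/k$-periodic data has several proofs. Chen \cite{Chen} obtained it variationally. It also follows from the method of Torres \cite{Torres}, who combines a positive Green function with Krasnosel'ski\u{\i}'s fixed point theorem; see \cite{CN} for versions of this method based on the theorems of Schauder and Leray--Schauder. Recently Shan \cite[Theorem 8.1]{Shan} proved existence and uniqueness in the class of bodies with a given rotational symmetry, for a sharp range of exponents that includes our case. He proves uniqueness by a contraction estimate in Hilbert's projective metric, and existence separately.

To prove the theorem, we solve only the linear equation
\begin{equation}\label{e: image}
s''+s=\Phi^3h^{-3}
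\end{equation}
for a given positive even function $h$. Its even solution satisfies $\sigma[s]=\Phi\, s/h$, so the task is to make $s/h$ close to $1$. We show that this happens when $h$ is the support function of a thin ellipse, and this proves the first assertion. For the second we iterate the map $h\mapsto s$, starting from a disk. Up to a constant factor, this map is the weighted form of Petty's curvature image \cite{Petty}. Its iteration was used by Ivaki \cite{Iterations} to solve $L_p$ Minkowski problems above the critical exponent.

\section{The linear problem}
In this section we recall the Green function of $u''+u$. For an integer $k\geq1$, let $X_k$ be the Banach space of continuous $\pi/k$-periodic functions, and put $a:=\pi/(2k)$.

\begin{lemma}\label{lem: green}
For $g\in X_k$, the equation $u''+u=g$ has exactly one $C^2$ solution in $X_k$, namely
\[
G_kg(\theta):=\frac{1}{2\sin a}\int_{-a}^{a}g(\theta+a+t)\cos t\,dt.
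\]
If $g$ is smooth and positive, then $G_kg$ is positive and is the support function of a body in $\mathcal{K}_{sym}$.
\end{lemma}
\begin{proof}
The integral equals $v(\theta):=\int_\theta^{\theta+2a}g(t)\cos(t-\theta-a)\,dt$. Since $g$ has period $2a$,
\[
v'(\theta)=\int_\theta^{\theta+2a}g(t)\sin(t-\theta-a)\,dt,\qquad v''=2g\sin a-v.
\]
Solutions of $u''+u=0$ change sign under $\theta\mapsto\theta+\pi$, so only $0$ lies in $X_k$. The last claim follows from the formula and from $(G_kg)''+G_kg=g>0$.
\end{proof}

\section{Thin ellipses}
In this section we construct approximate solutions for arbitrary even data.

\begin{proposition}\label{prop: ellipse}
Let $\Phi$ be smooth, positive and even. There are a constant $C$ and bodies $K_n\in\mathcal{K}_{sym}$, $n\geq1$, whose support functions satisfy
\[
\Phi\leq\sigma[s_n]\leq\Big(1+\frac{\pi C}{2n}\Big)\Phi.
\]
\end{proposition}
\begin{proof}
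After a rotation and a rescaling, we may assume that $f:=\Phi^3$ has its minimum at $0$ and that $f(0)=1$. Since $f'(0)=0$, Taylor's formula on $[-\pi/2,\pi/2]$ and periodicity give a constant $C$ with
\begin{equation}\label{e: taylor}
0\leq f(t)-1\leq C\sin^2t\qquad\text{for all }t.
\end{equation}
Put $y(\theta):=(n^{-1/2}\cos\theta,\,n^{1/2}\sin\theta)$ and $h:=|y|$. Thus $h$ is the support function of an ellipse of area $\pi$. As $y''=-y$ and $\det(y,y')=1$,
\[
h''+h=\frac{|y|^2|y'|^2-\langle y,y'\rangle^2}{h^3}=h^{-3},
\]
so $h=G_1(h^{-3})$ by Lemma \ref{lem: green}. Moreover,
\begin{equation}\label{e: two}
\sin^2t\leq\frac{h(t)^2}{n},\qquad \sin(t-\theta)=\det\big(y(\theta),y(t)\big)\leq h(\theta)h(t).
\end{equation}
Let $K_n\in\mathcal{K}_{sym}$ be the body with support function $s_n:=G_1(fh^{-3})$. By (\ref{e: taylor}) and (\ref{e: two}),
\[
0\leq s_n(\theta)-h(\theta)=\frac12\int_\theta^{\theta+\pi}\frac{(f(t)-1)\sin(t-\theta)}{h(t)^3}\,dt\leq\frac{\pi C}{2n}\,h(\theta).
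\]
Since $s_n$ solves (\ref{e: image}), we have $\sigma[s_n]=\Phi\,s_n/h$, and the claim follows.
\end{proof}

\section{The normalized iteration}
In this section $k\geq2$, and $f:=\Phi^3$ is a smooth positive function in $X_k$. We normalize the map $h\mapsto G_k(fh^{-3})$ and write it in the variable $w=\log h$. That is, we define $F:X_k\to X_k$ by
\begin{equation}\label{e: F}
F(w)(\theta):=\log\frac{\int_{-a}^{a}(fe^{-3w})(\theta+a+t)\cos t\,dt}{\int_{-a}^{a}(fe^{-3w})(\theta+a+t)\,dt}.
\end{equation}
The denominator is an integral over a full period, so it does not depend on $\theta$. The assumption $k\geq2$ means that $a\leq\pi/4$, and it is used only through
\begin{equation}\label{e: cos}
0.7\leq\cos t\leq1\qquad\text{for }|t|\leq a.
\end{equation}
The next lemma is an instance of Birkhoff's principle \cite{Birkhoff} that positive kernels contract; compare \cite[Section 8]{Shan}. We do not need the sharp constant, so the variance bound familiar from Gr\"uss's inequality is enough.

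\begin{lemma}\label{lem: contraction}
For all $w,\eta\in X_k$ we have $\|F(w+\eta)-F(w)\|\leq\frac23\|\eta\|$.
\end{lemma}
\begin{proof}
Fix $\theta$ and $\tau\in[0,1]$. Let $E$ denote the average over $t\in[-a,a]$ with respect to the probability density proportional to $(fe^{-3(w+\tau\eta)})(\theta+a+t)$, and put $m:=E[\cos t]$. Differentiating (\ref{e: F}) gives
\[
\frac{d}{d\tau}F(w+\tau\eta)(\theta)=-\frac3m\,E\big[(\cos t-m)\,\eta(\theta+a+t)\big].
\]
By (\ref{e: cos}), $m\geq0.7$. By the Cauchy--Schwarz inequality, and because the mean minimizes the mean square deviation,
\[
\big(E|\cos t-m|\big)^2\leq E\big[(\cos t-m)^2\big]\leq E\big[(\cos t-0.85)^2\big]\leq0.15^2.
\]
Hence the derivative is at most $\frac{3\cdot0.15}{0.7}\|\eta\|\leq\frac23\|\eta\|$ in absolute value. Now integrate over $\tau\in[0,1]$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop: ellipse}. Suppose now that $\Phi\in X_k$ with $k\geq2$. By Lemma \ref{lem: contraction} and the contraction principle, the sequence $w_0:=0$, $w_{n+1}:=F(w_n)$ converges uniformly, and hence so does $u_n:=e^{w_n}$. By (\ref{e: F}) and (\ref{e: cos}), we have $0.7\leq u_n\leq1$ and
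\[
u_{n+1}=\lambda_nG_k(fu_n^{-3}),\qquad\text{where}\quad\lambda_n:=\frac{2\sin a}{\int_0^{2a}fu_n^{-3}\,d\theta}.
\]
The numbers $\lambda_n$ therefore converge to some $\lambda>0$. By Lemma \ref{lem: green} and induction, each $u_n$ is the support function of a body in $\mathcal{K}_{sym}$, and
\begin{equation}\label{e: step}
u_{n+1}''=\lambda_nfu_n^{-3}-u_{n+1}.
\end{equation}
If $(u_n)$ converges in $C^j$, then so does the right-hand side of (\ref{e: step}). As $\|v'\|\leq\pi\|v''\|$ for $\pi$-periodic $v$, the sequence $(u_n)$ then converges in $C^{j+2}$. Starting from $j=0$, we find that $(u_n)$ converges in $C^\infty$ to a positive even function $u$ with $u''+u=\lambda fu^{-3}>0$.

Let $K_n$ have support function $s_n:=\lambda^{-1/4}u_n$. These bodies lie between the centered disks of radii $0.7\lambda^{-1/4}$ and $\lambda^{-1/4}$. They converge in $C^\infty$ to the body in $\mathcal{K}_{sym}$ with support function $s:=\lambda^{-1/4}u$, and $\sigma[s]=f^{1/3}=\Phi$. In particular $\|\sigma[s_n]-\Phi\|\to0$, so this one family has all the required properties.
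\end{proof}

\section{Conclusions}
We close by comparing the argument with earlier ones. The proof of the first assertion in \cite{Ivaki} uses parabolic existence and regularity theory, curvature estimates, the evolution equations of several affine invariants, Andrews' affine Wirtinger inequality \cite{Andrews}, and the $p$-affine isoperimetric inequality. Proposition \ref{prop: ellipse} replaces all of these by the pointwise inequalities (\ref{e: taylor}) and (\ref{e: two}), and it adds a formula and a rate. The idea behind it is that, in the linear coordinates in which the thin ellipse becomes a disk, $\Phi$ is nearly constant on most of the circle. Simplifying the data by such a change of variables is an old device in problems of prescribed curvature; see Gluck \cite{Gluck} and Kazdan and Warner \cite{KW}. Degenerating ellipses also underlie the analysis of Ai, Chou and Wei \cite{ACW}.

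For the second assertion the closest works are \cite{Torres} and \cite{Shan}, and we claim neither the use of a positive kernel nor its contracting property as new. The simplification is that one estimate in the supremum norm, valid on all of $X_k$, yields both the solution and a sequence converging to it. No compactness theorem, topological fixed point theorem, variational problem or projective metric is required.

\end{document}
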